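\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\FF}{\mathbb F}\newcommand{\Oh}{\mathcal O}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fix}{fix}
\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Bounds for cohomologically trivial automorphisms]{Explicit bounds for cohomologically trivial automorphisms of surfaces of general type}
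\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a minimal complex surface of general type has at most $60$ automorphisms acting trivially on integral cohomology. For an arbitrary fake quadric, the group of these automorphisms has order at most $26$ or is $\mathfrak A_5$. For $p_g>0$ it is cyclic of order at most $20$. It is trivial for $q\ge2$ and has order at most $3$ for $q=1$, which answers two questions of Catanese and Frapporti.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Let $S$ be a minimal complex surface of general type. We write $\Aut_\ZZ(S)\subset\Aut_\QQ(S)$ for the groups of \emph{cohomologically trivial} and of \emph{numerically trivial} automorphisms, the kernels of the actions of $\Aut(S)$ on $H^*(S,\ZZ)$ and on $H^*(S,\QQ)$. Catanese and Frapporti \cite{CF} raise the following problems about the first group.

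\begin{question}\label{Q}
(a) How large can $\Aut_\ZZ(S)$ be?

(b) Is there a surface with $q=2$ and $\Aut_\ZZ(S)\neq1$?

(c) Is there a surface with $q=1$ and $|\Aut_\ZZ(S)|=4$?
\end{question}

Their main theorem concerns twelve families of \emph{fake quadrics}, by which we mean minimal surfaces of general type with $p_g=0$ and $K^2=8$.

\begin{theorem}[Catanese--Frapporti]\label{CF}
If $S$ is isogenous to a product, of unmixed type, and $q=p_g=0$, then $|\Aut_\QQ(S)|\le192$ and $|\Aut_\ZZ(S)|\le2$. Both bounds are attained.
\end{theorem}

For general $S$, Cai \cite{Cai} bounded $|\Aut_\QQ(S)|$ by an absolute constant, and by $4$ when $\chi(\Oh_S)>188$. For irregular surfaces, \cite{CLZ,Liu,CL} give $|\Aut_\QQ(S)|\le4,2,1$ for $q=1$, $q=2$, $q\geq3$ respectively. In the first two cases equality forces $S$ to be isogenous to a product.

Our main result bounds $\Aut_\ZZ(S)$ without any of the hypotheses of Theorem \ref{CF}. It collects Theorems \ref{fq}, \ref{pg0}, \ref{pg1}, \ref{q2} and \ref{q1}.

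\begin{theorem}\label{main}
Let $S$ be a minimal surface of general type and $G=\Aut_\ZZ(S)$. Then $|G|\le60$. More precisely:
\begin{enumerate}
\item if $S$ is a fake quadric, then $G$ is cyclic of order $\le25$, dihedral of order $\le26$, or one of $\mathfrak A_4,\mathfrak S_4,\mathfrak A_5$;
\item if $p_g=0$ and $K^2\ne8$, then $|G|\le46$;
\item if $q=0$ and $p_g>0$, then $G$ is cyclic of order $\le20$;
\item if $q=1$, then $|G|\le3$;
\item if $q\ge2$, then $G$ is trivial.
\end{enumerate}
\end{theorem}

Thus (b) and (c) have negative answers. Question (a) is not settled completely. Kulikov surfaces show that the maximum is at least $9$ (Example \ref{kul}), so it lies between $9$ and $60$. We do not claim that the bounds in (1)--(4) are attained.

Several of the tools have a history. Edmonds \cite{Ed} and McCooey \cite{Mc} studied homologically trivial actions on four-manifolds with $H_1=0$ through the Borel spectral sequence and minimal non-cyclic or non-abelian subgroups; see \cite{HP} for nontrivial $H_1$. The reductions of Section \ref{s1} follow this strategy. Invariant pencils were used by Xiao \cite{Xi} to bound abelian automorphism groups. The role of central extensions in the first homology of surfaces isogenous to a product appears in \cite{BCF}. For $q=2$, the action on $H_1(S,\ZZ)$ was studied by Catanese and Gromadzki, who found that it can be trivial (see \cite[\S3.1]{CF}). The remaining obstacle was $H^2(S,\ZZ)$, which we handle by Lemma \ref{weights}.

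\section{Fixed points of cohomologically trivial automorphisms}\label{s1}

Throughout, $G=\Aut_\ZZ(S)$, $K=K_S$, $d=K^2$ and $\chi=\chi(\Oh_S)$. The Euler number and the signature of $S$ are $e$ and $\tau$, so $e+\tau=4\chi$ and $e\ge3\chi>0$. Every irreducible curve of negative square is $G$-invariant, in particular every smooth rational or elliptic curve. If $q=0$, then $G$ acts trivially on $\Pic(S)\subset H^2(S,\ZZ)$.

For $1\ne g\in G$, the Lefschetz formula and the equivariant signature theorem read
\begin{equation}\label{lef}
e(S^g)=e,\qquad \tau=-\sum_P\cot\frac{\alpha_P}2\cot\frac{\beta_P}2+\sum_C\frac{C^2}{\sin^2(\theta_C/2)} .
\end{equation}
The sums run over the isolated fixed points and the fixed curves, with rotation angles $\alpha_P,\beta_P,\theta_C$. In particular $S^g\neq\emptyset$. An involution with fixed divisor $R$ has $R^2=\tau$, and it has $4\chi+KR\ge4\chi$ isolated fixed points.

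We use two forms of the Bogomolov--Miyaoka--Yau inequality.
\begin{itemize}
\item[(M1)] \cite{Mi} For disjoint configurations of curves on $S$ one has $\sum\nu\le e-d/3$. Here $\nu=k+1-\frac1{k+1}$ for a chain of $k$ $(-2)$-curves. For a smooth curve of square $-m$, $\nu=(m+1)^2/3m$ if the curve is rational and $\nu=m/3$ if it is elliptic.
\item[(M2)] (\cite{La}, see \cite[Lemma 6.1]{Pa}) If no connected component of a curve $Z\subset S$ is negative definite, then $e(S\setminus Z)>0$.
\end{itemize}

\subsection{Weights of line bundles}
Let $\s\in G$ have prime order $p$. The equivariant cohomology group $H^2_\s(S,\ZZ)$ classifies $\s$-equivariant topological line bundles. Such a bundle $L$ has a weight $w_P(L)\in\FF_p$ at each $P\in S^\s$. Since $H^1(\ZZ/p,H^1(S,\ZZ))=0$, there is an exact sequence
\begin{equation}\label{seq}
0\to\FF_p\to H^2_\s(S,\ZZ)\to H^2(S,\ZZ),
\end{equation}
and the last map is onto if $q=0$. So two linearizations of a bundle have weights differing by a constant.

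If $F=S^\s$ is finite, with tangent weights $a_P,b_P$, the localization formula gives
\begin{equation}\label{loc}
L\cdot L'\equiv\sum_{P\in F}\frac{w_P(L)\,w_P(L')}{a_Pb_P}\pmod p .
\end{equation}

\begin{lemma}\label{weights}
Assume that $F=S^\s$ is finite. Then the vectors $w(L)$ form a hyperplane in $\FF_p^F$. If $c_1(L)$ is torsion, then $w(L)$ is constant.
\end{lemma}
\begin{proof}
Consider the spectral sequence $E_2^{ij}=H^i(\ZZ/p,H^j(S,\ZZ))\Rightarrow H^{i+j}_\s(S,\ZZ)$. For $i>0$, the term $E_2^{ij}$ is $H^j/p$ if $i$ is even and $H^j[p]$ if $i$ is odd. In degree $>4$, restriction to $F$ identifies the abutment with $\FF_p^F$ in even degree and with $0$ in odd degree. Since there is a fixed point, no differential enters row $0$. The equivariant class of that point shows that none leaves row $4$.

Let $i$ be large and odd. Then $E_2^{i+4,1}=0$, so $E_2^{i+2,2}$ consists of permanent cycles. It has odd total degree, so $d_2\colon E_2^{i,3}\to E_2^{i+2,2}$ is onto. The two groups have the same order by Poincar\'e duality. Hence $E_\infty^{i,3}=0$.

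In large even degree, therefore, only rows $0,2,4$ contribute, and row $4$ contributes one dimension. By periodicity, rows $0$ and $2$ give the image of $H^2_\s(S,\ZZ)$ under a power of the generator of $H^2(\ZZ/p,\ZZ)$. This proves the first assertion.

The orthogonal of this hyperplane under the form \eqref{loc} is a line. That line contains $w(L)$ whenever $c_1(L)$ is torsion, and in particular it contains the constants.
\end{proof}

\subsection{The centralizers}
If $g\in G$ commutes with $\s$, then by \eqref{seq} the \emph{shift}
\[s_g(L)=w_{gP}(L)-w_P(L)\]
is independent of $P\in S^\s$.

\begin{lemma}\label{key}
Let $g\in G$ commute with $\s$. Then $g$ fixes every isolated fixed point of $\s$, provided one of the following holds:
\begin{enumerate}
\item[(a)] $s_g=0$, for instance because $g$ and $\s$ have a common fixed point;
\item[(b)] $\s$ fixes a curve pointwise;
\item[(c)] $e\ge5$.
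\end{enumerate}
\end{lemma}
\begin{proof}
If (a) and (b) fail, then $g$ permutes the finite set $F$ without fixed points, so $g-1$ has rank $\ge e/2$ on $\FF_p^F$. But $g-1$ maps a hyperplane into the constants, so $e\le4$. We may thus assume (a) or (b).

Let $\tilde X$ be the minimal resolution of $S/\s$, and let $\Lambda_P$ be the lattice spanned by the exceptional curves over an isolated fixed point $P$. A class $N\in H^2(\tilde X,\ZZ)$ pulls back to an equivariant bundle away from the isolated fixed points, and this bundle extends to $S$. Its weight is zero along the fixed curves. Its weight at $P$ is the class of $N$ in the second cohomology of the link, which is $\Lambda_P^*/\Lambda_P\cong\ZZ/p$. Under (a) or (b), $s_g$ vanishes on all these bundles.

Suppose $gP\ne P$, and let $x\in\Lambda_P^*$ generate $\Lambda_P^*/\Lambda_P$. Then $x-gx$ has integral product with every $N$, so it is an integral class by unimodularity. Its square is $2x^2$, and $x^2$ has denominator $p$. Hence $p=2$, and we may take for $x$ half of a $(-2)$-curve. Now $x-gx$ has square $-1$ and is orthogonal to the characteristic class $K_{\tilde X}$, which is impossible.
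\end{proof}

\begin{lemma}\label{cyc}
Let $A\subset G$ be cyclic of order $n>1$, and let $W\subset S$ be the open set where $A$ acts freely.
\begin{enumerate}
\item One has $e(W)=0$. The set $S\setminus W$ is the union of $S^A$ and of finitely many smooth invariant curves, which we call \emph{special}. A special curve is either rational, or elliptic with $A$ acting through a nontrivial group of translations.
\item Let $Z$ be a reduced $A$-invariant curve with $e(Z\cap W)=-n\epsilon$. Every faithful character of $A$ occurs at least $\epsilon$ times in $H^1(Z,\CC)$. If $e(Z^h)$ is the same for all $1\ne h\in A$, this holds for every nontrivial character, and so $(n-1)\epsilon\le b_1(Z)\le2h^1(\Oh_Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{lef} and inclusion--exclusion, $e(S\setminus W)=e$. Let $\s\in A$ have prime order. Then $S^\s\setminus S^A$ has Euler number $0$, and it has no isolated points by Lemma \ref{key}(a). Each curve $C\subset S^\s$ not in $S^A$ has $e(C\setminus S^A)\le0$, because a rational one is invariant and so contains two points of $S^A$. Hence all these numbers vanish.

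(2) As a virtual representation, $H^*_c(Z\cap W)$ is $-\epsilon$ times the regular one. The virtual representation $H^*(Z\setminus W)$ contains no faithful character. Under the last hypothesis it is a multiple of the trivial one.
\end{proof}

\subsection{The normalizers}

\begin{lemma}\label{norm}
Assume $q=0$, and let $g,h\in G$ satisfy $ghg^{-1}=h^m\ne h$. Then $S^h$ is finite.

If $h$ has prime order $p$ and $m$ has order $t$ modulo $p$, then at least $b_2(S)$ orbits of $g$ on $S^h$ have length divisible by $t$. In particular $tb_2\le b_2+2$.
\end{lemma}
\begin{proof}
Let $C\subset S^h$ be a curve. Comparing normal eigenvalues gives $gC\ne C$. So $C$ and $gC$ are disjoint and linearly equivalent, hence are smooth fibres of a morphism $S\to\PP^1$. Since $h$ acts nontrivially in the normal direction, it acts nontrivially on the base. Thus $S^h=C\cup gC$ has negative Euler number, contradicting \eqref{lef}.

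Now let $h$ have order $p$. In \eqref{seq}, $g$ acts by $m^{\pm1}\neq1$ on the kernel and trivially on the quotient, so every class has a $g$-invariant lift. The weights of such a lift satisfy $w_{gP}=m^{-1}w_P$. The dimension of the space of solutions of these equations is the number of orbits of length divisible by $t$. By \eqref{loc} and unimodularity, it is at least $b_2$.
\end{proof}

\begin{lemma}\label{quat}
If $q=0$, then $G$ contains no quaternion group $Q_8$.
\end{lemma}
\begin{proof}
Let $i\in Q_8$ have order $4$. By Lemma \ref{norm}, $S^i$ is finite. By Lemma \ref{key}(a), each isolated fixed point of $i^2$ is fixed by every element of $Q_8$. There $i$ has eigenvalues $\sqrt{-1},-\sqrt{-1}$, so the point contributes $1$ to the signature formula. At its other fixed points $i$ has an eigenvalue $-1$, and they contribute $0$. Thus $\tau\ge4\chi$, contradicting $e>0$.
\end{proof}

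\subsection{Subgroups of rank two}

\begin{prop}\label{rank2}
Let $V\cong(\ZZ/p)^2$ be a subgroup of $G$, with $p$ prime. Assume that $V$ has a fixed point or that $e\ge5$. Then $q=p_g=0$ and $b_2\ne2$. If $b_2\ge3$, then $p\le3$ and $G=V$.
\end{prop}
\begin{proof}
By Lemma \ref{key}, every isolated fixed point of an element of $V$ is fixed by $V$. So all stabilizers are generated by reflections, and $Y=S/V$ is smooth. The branch divisor $D$ of $\pi\colon S\to Y$ has simple normal crossings, and its nodes are the images of the points of $S^V$. For a component $\Gamma$ of $D$ write $\pi^*\Gamma=pR_\Gamma$, so that $R_\Gamma R_{\Gamma'}=\Gamma\Gamma'$.

The surface $Y$ has the Hodge numbers of $S$, so $K_Y^2=d>0$. If $Y$ were of general type, comparing volumes would give $d\ge p^2d$. Hence $Y$ is rational, $q=p_g=0$ and $e=12-d$.

Put $J=K_Y+D$ and $B=K_Y+(p-1)J$. Then $\pi^*B=pK$, so $B$ is nef and $B^2=d=K_Y^2$. Expanding this equality gives
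\begin{equation}\label{JB}
-2K_YJ=(p-1)J^2=2BJ .
\end{equation}
These numbers are positive, since $pJ=B+D$.

\smallskip
\textbf{The case $b_2=2$.} Here $Y$ is a Hirzebruch surface $\FF_m$. Summing the signature formula over $V\setminus\{1\}$ gives $\sum\Gamma^2=3\tau=0$.

Suppose $m>0$. An irreducible curve other than a fibre or the negative section has square $\ge m$, with equality only for sections. So $D$ has degree $\le2$ on a fibre, and $B$ is not nef.

Hence $m=0$, and $D$ consists of fibres of the two rulings. Then $S$ is isogenous to a product, of unmixed type, contradicting Theorem \ref{CF}.

\smallskip
\textbf{The case $b_2\ge3$: the quotient.} The class $K_Y+J=\frac1{p-1}\big((p-2)K_Y+B\big)$ is nonnegative on the part $K_Y\ge0$ of the cone of curves. It is also nonnegative on every $(-1)$-curve $E$, since $(p-1)JE=BE+1>0$. By the cone theorem it is nef. As $J$ lies in the positive cone,
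\[0\le J(K_Y+J)=\tfrac12(3-p)J^2,\]
with equality only if $K_Y+J=0$. So $p\le3$, and $B=-K_Y$ if $p=3$.

If $p=2$, Riemann--Roch gives $1+J^2/4\le h^0(B)\le h^0(2K)=d+1$. On the other hand, \eqref{JB} and the index theorem give $J^2\ge4d$. Equality in the index theorem yields $J=2B$, so again $B=-K_Y$.

Thus $Y$ is a weak del Pezzo surface, with at most $9-d$ $(-2)$-curves, and $(p-1)J=-2K_Y$. We call $-K_Y\Gamma$ the degree of $\Gamma$.

\smallskip
\textbf{The case $b_2\ge3$: the branch divisor.} Let $N$ be the number of nodes of $D$, and let $D_\s$ be the part of $D$ with inertia group $\langle\s\rangle$. Then $e=e(S^\s)=N-pJD_\s$. So the $p+1$ divisors $D_\s$ all have the same degree $u=d/(p-1)$, and
\[N=12+3d\quad(p=2),\qquad N=12+u\quad(p=3).\]
By the index theorem, each component $\Gamma$ is rational, or elliptic of degree $d$. It carries $J\Gamma+2-2g(\Gamma)$ nodes. Summing over $\Gamma$, we find that $D$ has $12-d+u$ rational components. At least $3+u$ of them have positive degree.

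For $p=3$ there is no elliptic component, as $u<d$. For $p=2$ the total degree is $3d$. Hence $d\ge2$, and $d\ge3$ if there is an elliptic component. In all cases, a component of positive degree is rational with at least $3$ nodes or elliptic with at least $6$ nodes.

\smallskip
\textbf{The case $b_2\ge3$: the group.} An element fixing a negative curve pointwise is central in $G$, because it is determined by its normal eigenvalue. Such elements generate $V$. For $p=2$ this follows from $R^2=\tau<0$. For $p=3$, a negative curve not in $D\in|-2K_Y|$ would be rational and meet $D$ at most twice. Its preimage would split into negative curves permuted by $V$, which is impossible. So $D$ contains two negative curves which meet, taken from a singular fibre of a ruling.

Hence each $g\in G\setminus V$ induces an automorphism $\bar g\ne1$ of $Y$ preserving each $D_\s$. By Lemma \ref{key}(c), $\bar g$ fixes all nodes of $D$. It therefore fixes all components of positive degree pointwise, so these are disjoint. Then every node lies on a $(-2)$-curve of $D$, and $N\le2(9-d)$.

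This leaves only $p=3$, $d=2$. In that case $D$ consists of four disjoint curves with three nodes each, joined by six chains made of seven $(-2)$-curves in all. The preimages of the chains violate (M1), since $5\cdot\frac32+\frac83>10-\frac23$. So $G=V$.
\end{proof}

A minimal non-cyclic finite group is $(\ZZ/p)^2$, or $Q_8$, or a non-abelian group $\ZZ/p\rtimes\ZZ/r^k$ with $p\neq r$ prime \cite{MM}. The last three results therefore give the following reduction.

\begin{cor}\label{red}
If $q=0$ and $b_2\ge3$, then either $G$ is cyclic, or $p_g=0$ and $|G|\le9$.
\end{cor}

\section{Surfaces with $q=p_g=0$}

\subsection{Cyclic groups}

\begin{prop}\label{pencil}
Assume $p_g=0$, and let $A\subset G$ be cyclic of order $n$. If $d\le7$, then $n\le46$. If $d=8$ and $A$ has no special curves, then $n\le25$.
\end{prop}
\begin{proof}
We may assume $n>12$.

\smallskip
\textbf{A pencil of small genus.} For $3\le d\le8$ there is a class $f$ with $f^2=0$ and $Kf=2$. This is clear if $\Num(S)$ is even, since it is then a hyperbolic plane with $K=(2,2)$. Otherwise choose a standard orthogonal basis in which $K=ah-\sum_{i=1}^{9-d}k_ie_i$, with $a>0$ minimal and $k_1\ge k_2\ge\dots>0$. All coefficients are odd. For $d\le6$, reflection in $h-e_1-e_2-e_3$ gives $a\ge k_1+k_2+k_3$. For $d=7$, reflection in $h-e_1-e_2$ gives $a>k_1+k_2$. In every case $K^2=d$ then forces $K=3h-\sum e_i$, and we take $f=h-e_1$.

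By Riemann--Roch, $h^0(K+f)\ge2$. For $d\le2$ we use $h^0(2K)\ge2$ instead. Since $A$ is cyclic and fixes every divisor class, each complete linear system of positive dimension contains an $A$-invariant pencil.

Choose an invariant pencil, in a system $|M|$, with $KM$ minimal and without fixed part. By minimality and Stein factorization, its general member is irreducible. Put $\gamma=p_a(M)$. We have $KM\le d+2$, so the index theorem gives
\[M^2\le12,\qquad \gamma\le\max(d+4,7).\]

Let $Z$ be the support of an invariant member. Then $h^1(\Oh_Z)\le h^0(K+M)=\gamma$. Each component of $Z$ is invariant, for otherwise it would move in a linear system of smaller canonical degree.

\smallskip
\textbf{An invariant member with $e(Z\cap W)<0$.} If $A$ acts trivially on the pencil, take a general member, whose geometric genus is at least $2$.

Otherwise there are two invariant members $Z_0,Z_\infty$. Their union contains $S^A$ and meets every special curve. Thus $W\setminus(Z_0\cup Z_\infty)$ is the complement of a curve to which (M2) applies, and it has positive Euler number. There are no base points in $W$, because $M^2<n$. As $e(W)=0$, we obtain $e(Z_0\cap W)+e(Z_\infty\cap W)<0$.

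\smallskip
\textbf{The bounds.} Apply Lemma \ref{cyc}(2) to such a member $Z$. If there are no special curves, then $Z^h=Z^A$ for $h\ne1$, and $n-1\le2\gamma\le24$.

Now let $d\le7$, so $\gamma\le11$. A faithful character occurs either in $H^1$ of the dual graph of $Z$, or in $H^1$ of the normalization of a component. The former is a rational representation of dimension $\le\gamma$, so in that case $\varphi(n)\le11$ and $n\le30$. In the latter case $A$ acts faithfully on $H^1$ of a curve of genus $g$, with $1\le g\le11$. Wiman's bound gives $n\le4g+2\le46$.
\end{proof}

\subsection{Fake quadrics}

\begin{theorem}\label{fq}
If $S$ is a fake quadric, then $G$ is cyclic of order $\le25$, dihedral of order $\le26$ (the four-group included), or one of $\mathfrak A_4,\mathfrak S_4,\mathfrak A_5$.
\end{theorem}
\begin{proof}
Here $e=4$, $\tau=0$ and $b_2=2$.

\smallskip
\textbf{There are no special curves.} By (M1), $S$ has no smooth rational curve, and an elliptic curve $C$ has $-4\le C^2<0$. Suppose an element of $G$ induces a translation of order $t>1$ on $C$. It preserves $L|_C$ for all $L\in\Pic(S)$, so $t$ divides every $LC$. By unimodularity, $C$ is numerically $tx$ for an integral class $x$. Then $t=2$, $x^2=-1$ and $Kx=2$, contradicting $x^2\equiv Kx \pmod 2$.

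Thus $S^h=S^A$ whenever $A\subset G$ is cyclic and $1\neq h\in A$. By Proposition \ref{pencil}, $|A|\le25$.

\smallskip
\textbf{The stabilizers.} By Proposition \ref{rank2} and Lemmas \ref{norm} and \ref{quat}, no minimal non-cyclic subgroup of $G$ has a fixed point. So all stabilizers are cyclic. By the first step, each element $g\neq1$ lies in exactly one subgroup which is a stabilizer.

Let $A\ne1$ be a stabilizer and $N$ its normalizer. The group $N/A$ acts freely on $S^A$, so its order divides $4$. We claim that $|N/A|\le2$.

If $g\in N\setminus A$, then $\langle g\rangle\cap A=1$, so $\langle g\rangle$ contains an involution $g'\notin A$. This involution commutes with no $a\in A$ of order $>2$, since $(g'a)^2=a^2\neq1$ would give $g'a\in A$. If $|A|>2$, it follows that $N/A$ embeds in $\Aut(\ZZ/4)$ or in $\Aut(\ZZ/p)$ for an odd prime $p$. The claim follows, using Lemma \ref{norm} in the second case.

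Let $A=\langle\s\rangle$ have order $2$. If $g\in N$ had order $4$, then $g$ and $g\s$ would have the same square and so lie in one stabilizer, which would contain $\s$. This is impossible, so $N$ is elementary abelian. Suppose $|N|=8$. Commutators of lifts to line bundles define a homomorphism
\[\textstyle\bigwedge^2N\to\Hom(\Pic(S),\FF_2).\]
It sends $\s'\wedge g$ to the shift $s_g$ for $\s'$. If $\s'\wedge g\neq0$, then $g$ fixes none of the isolated fixed points of $\s'$. By Lemma \ref{key}, $S^{\s'}$ is finite and $s_g\ne0$. By Lemma \ref{weights}, $s_g$ vanishes on torsion. All elements of $\bigwedge^2N$ are decomposable, so $\FF_2^3$ embeds in $\Hom(\Num(S),\FF_2)=\FF_2^2$. This contradiction proves the claim.

\smallskip
\textbf{The list of groups.} Let $n_j$ be the orders of the nontrivial stabilizers up to conjugacy, a class being listed twice if $N=A$. Counting the elements of $G$ gives
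\[2-\frac2{|G|}=\sum_j\Big(1-\frac1{n_j}\Big).\]
This is Klein's equation. For $G\neq 1$ its solutions are $(n,n)$, $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$, with $|G|=n,2n,12,24,60$. The numbers of elements of each order identify $G$ as cyclic, dihedral, $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$.

\smallskip
\textbf{The dihedral case.} Let $A\cong\ZZ/n$ be the rotation subgroup, with $n\ge3$. By Lemma \ref{norm} it has four fixed points, and a reflection exchanges them in pairs. The tangent representations are therefore $(\lambda,\mu)^{\pm1}$ and $(\lambda',\mu')^{\pm1}$, for faithful characters $\lambda,\mu,\lambda',\mu'$. The signature formula becomes
\[(\lambda+\mu)(\lambda'+\mu')=(1+\lambda\mu)(1+\lambda'\mu').\]
This holds at the identity too, so it is an equality of characters. After renaming, $\lambda'=\lambda^{-1}$, and then $\mu'=\mu$.

These are the fixed point data of a product of two rotations of $\PP^1\times\PP^1$. By the holomorphic Lefschetz formula, $H^0(2K)$ has character $(\lambda+1+\lambda^{-1})(\mu+1+\mu^{-1})$.

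Since $K^2\ge5$, the system $|2K|$ has no base points \cite{Re}. So $\lambda^2\mu^2$ and $\lambda^2\mu^{-2}$ occur in $H^0(2K)$. That is,
\[\lambda^i\mu^j=1=\lambda^{i'}\mu^{-j'}\qquad\text{for some } i,j,i',j'\in\{1,2,3\}.\]
Thus $n$ divides $ij'+i'j$, which is $18$, $15$ or at most $13$. The value $18$ gives $\lambda^6=1$. The value $15$ gives a relation with exponents $2$ and $3$, which is impossible for faithful characters of $\ZZ/15$. Hence $n\le13$.
\end{proof}

\subsection{The other surfaces with $p_g=0$}

\begin{theorem}\label{pg0}
If $p_g=0$ and $K^2\ne8$, then $|G|\le46$.
\end{theorem}
\begin{proof}
For $d\le7$, combine Corollary \ref{red} with Proposition \ref{pencil}. For $d=9$, $S$ is a fake projective plane, and $|\Aut(S)|\le21$ by \cite{PY,CS}.
\end{proof}

\begin{ex}\label{kul}
A Kulikov surface has $p_g=0$, $K^2=6$ and $H_1(S,\ZZ)=(\ZZ/3)^3$. It is a $(\ZZ/3)^2$-cover of the del Pezzo surface of degree $6$, branched along the six lines and three conics \cite{CC}.

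The reduced preimages of these nine curves generate $H^2(S,\ZZ)$; compare Coughlan \cite{Co}. Indeed, they span a unimodular lattice of rank $4$. The five relations among the nine curves give $3$-torsion classes on $S$, and by Kummer theory these generate a group of order at least $3^{5-2}$. So the Galois group acts trivially on $H^2(S,\ZZ)$, and by duality on $H^3(S,\ZZ)$. Thus $|\Aut_\ZZ(S)|\geq9$.
\end{ex}

\section{Surfaces with $q=0$ and $p_g>0$}

\begin{theorem}\label{pg1}
If $q=0$ and $p_g>0$, then $G$ is cyclic of order at most $20$.
\end{theorem}
\begin{proof}
By Corollary \ref{red}, $G$ is cyclic. Suppose that its order $n$ is at least $21$.

\smallskip
\textbf{A canonical curve containing $S\setminus W$.} Let $\Sigma$ be the set of points of $S\setminus W$ outside the base locus of $|K|$. All $2$-forms are invariant, so the stabilizer of a point of $\Sigma$ lies in $SL_2(\CC)$. By Lemma \ref{key}(a) it is all of $G$, and the point gives an $A_{n-1}$ singularity of $S/G$.

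On the minimal resolution of $S/G$, the corresponding chains avoid the canonical base locus. They therefore survive on the minimal model $X_0$, which has $q=0$ and the same $\chi$ as $S$. So
\[(n-1)|\Sigma|<h^{1,1}(X_0)\le10\chi .\]
Hence $|\Sigma|<\chi/2$, and so $|\Sigma|\le p_g-1$. Some canonical divisor thus passes through $\Sigma$, and its support $Z$ contains $S\setminus W$.

Every $(-2)$-curve has a fixed point, so it meets $Z$ and hence lies in $Z$. Looking at the canonical model, we see that $S\setminus Z$ is affine. Thus $U=(S\setminus Z)/G$ is a smooth affine surface.

Put $\epsilon=e(U)$, so that $e(Z\cap W)=-n\epsilon$. Since $Z^h=S^h$ for $h\ne1$, Lemma \ref{cyc}(2) gives
\[(n-1)\epsilon\le2h^1(\Oh_Z)\le2(K^2+1)\le18\chi+2<20\chi .\]
Therefore
\begin{equation}\label{up}
\epsilon\le p_g .
\end{equation}

\textbf{A lower bound for $\epsilon$.} A smooth compactification of $U$ has $q=0$ and geometric genus $p_g$. So $H^1(U,\CC)$ has a basis $d\log u_1,\dots,d\log u_b$, where the $u_i$ are units on $U$. The holomorphic $2$-forms of the compactification and their conjugates span a subspace of $H^2(U,\CC)$ of dimension $2p_g$ and weight $2$. Products of the forms $d\log u_i$ are pure of weight $4$. Hence, for every $\alpha\in H^1(U,\CC)$,
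\begin{equation}\label{low}
\epsilon\ge1-b+2p_g+\dim\big(\alpha\wedge H^1(U,\CC)\big).
\end{equation}

We now argue as in the logarithmic Castelnuovo--de Franchis theorem. Take $\alpha=\sum c_i\,d\log u_i$, with the $c_i$ linearly independent over $\QQ$. By \eqref{up} and \eqref{low}, the kernel of $\alpha\wedge{}$ has dimension at least $2$. Logarithmic forms inject into cohomology, so $\psi\alpha$ is closed for some nonconstant rational function $\psi$. Then $\alpha$ vanishes on the general level curves of $\psi$. Taking residues on their smooth completions shows that each $u_i$ is constant on each of their components.

By Stein factorization, the $u_i$ therefore come from a surjection $U\to T$ onto a smooth affine curve, with irreducible general fibre $\Phi$. In particular $e(T)\le1-b<0$.

The affine curve $\Phi$ is not rational, since $p_g>0$. It is not a once-punctured elliptic curve, because its abelian \'etale covers would then have genus one and would sweep out $S$. So $e(\Phi)\le-2$.

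For such a fibration of a smooth affine surface, Suzuki's formula \cite{Su} gives $e(U)\ge e(T)e(\Phi)$. Thus $\epsilon\ge2(b-1)$. Adding twice \eqref{low}, we get $3\epsilon\ge4p_g$, contradicting \eqref{up}.
\end{proof}

\section{Surfaces with $q\ge1$}

Let $S=(C_1\times C_2)/H$ be isogenous to a product, of unmixed type, with $H$ acting faithfully on both curves. Let $\mu_i\colon T_i\to H$ be the monodromies, where $T_i$ is the orbifold fundamental group of $C_i/H$. Then
\[\pi_1(S)=\{(s,t)\in T_1\times T_2\mid\mu_1(s)=\mu_2(t)\}.\]

\begin{lemma}\label{ext}
Let $\tilde H$ be a central extension of $H$ such that both $\mu_i$ lift to homomorphisms $\tilde\mu_i\colon T_i\to\tilde H$. Let $z\in H$ be central, and assume that the automorphism of $S$ induced by $(1,z)$ acts trivially on $H_1(S,\ZZ)$. Then the lifts of $z$ are central in $\tilde H$.
\end{lemma}
\begin{proof}
The formula
\begin{equation}\label{eta}
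\eta(s,t)=\tilde\mu_1(s)\,\tilde\mu_2(t)^{-1}
\end{equation}
defines a homomorphism from $\pi_1(S)$ to the kernel of $\tilde H\to H$. By hypothesis, $\eta$ is invariant under conjugation by $(1,t_0)$, where $\mu_2(t_0)=z$. This says that $\tilde\mu_2(t_0)$ commutes with $\tilde\mu_2(T_2)$.
\end{proof}

\subsection{Irregularity $q\ge2$}

\begin{theorem}\label{q2}
If $q\ge2$, then $\Aut(S)$ acts faithfully on $H^*(S,\ZZ)$.
\end{theorem}
\begin{proof}
Suppose $G\ne1$. By \cite{CLZ,Liu} (see also \cite[\S3.1]{CF}), $q=2$ and $S=(C_1\times C_2)/H$ as above, with $H$ abelian and both $C_i/H$ elliptic. All local monodromies of $C_i\to C_i/H$ equal one involution $\gamma_i$, with $\gamma_1\ne\gamma_2$. Moreover $\Aut_\QQ(S)$, and hence $G$, is generated by the involution $\iota$ induced by $(\gamma_1,\gamma_2)$.

Equivalently, $\iota$ is induced by $(1,z)$ with $z=\gamma_1\gamma_2$. It fixes the image of $(x,y)$ only if $x$ and $y$ are both ramification points. So $S^\iota$ is finite.

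The abelian group $H$ contains $(\ZZ/2)^2$, so it maps onto the four-group in $PU(2)$. Pulling back $U(2)$ gives a non-abelian central extension $\tilde H$ of $H$ by $U(1)$, in which all commutators are $\pm1$. Write
\[T_1=\langle a,b,c_1,\dots,c_{2k}\mid c_j^2=[a,b]c_1\cdots c_{2k}=1\rangle,\qquad k\ge1 .\]
Choose lifts $\tilde a,\tilde b$ of $\mu_1(a),\mu_1(b)$, a lift $\tilde\gamma_1$ of $\gamma_1$ of order two, and signs $\varepsilon_j$ with $\prod\varepsilon_j=[\tilde a,\tilde b]$. Sending $c_j$ to $\varepsilon_j\tilde\gamma_1$ defines a lift $\tilde\mu_1$. In the same way we lift $\mu_2$.

By Lemma \ref{ext}, the preimage of $\langle z\rangle$ in $\tilde H$ is central. It is isomorphic to $U(1)\times\ZZ/2$. So \eqref{eta}, followed by the projection to $U(1)$, defines a character of
\[\Gamma=\{(s,t)\in T_1\times T_2\mid\mu_1(s)\mu_2(t)^{-1}\in\langle z\rangle\}.\]
The group $\Gamma$ consists of all lifts of $1$ and $\iota$ to the universal cover of $S$. We thus obtain a flat $\iota$-equivariant line bundle on $S$.

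Fix an involution $c'\in T_2$. For every $s\in T_1$ and every $j$, the element $(sc_js^{-1},c')\in\Gamma$ lifts $\iota$ and has a fixed point. Up to a constant factor, the value of our character on it is $\varepsilon_j[\tilde\mu_1(s),\tilde\gamma_1]$.

By Lemma \ref{weights}, this value is independent of $s$ and $j$. So $\tilde\gamma_1$ is central and all the $\varepsilon_j$ are equal. There is an even number of them, whence $[\tilde a,\tilde b]=1$. But $\tilde a,\tilde b,\tilde\gamma_1$ and $U(1)$ generate the non-abelian group $\tilde H$, a contradiction.
\end{proof}

\subsection{Irregularity $q=1$}

\begin{theorem}\label{q1}
If $q=1$, then $|G|\le3$.
\end{theorem}
\begin{proof}
Suppose not. By \cite{CL}, $|G|=4$ and $S=(C_1\times C_2)/H$ is isogenous to a product, of unmixed type. Say that $E=C_1/H$ is elliptic, and let $g_2$ be the genus of $C_2$.

Each element of $G$ has a fixed point and acts trivially on $H^1$, so it acts trivially on the Albanese curve $E$. It therefore has a unique lift of the form $(1,g)$. This identifies $G$ with a subgroup of $\Aut(C_2)$ centralizing $H$.

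Let $N\ne1$ be the normal subgroup of $H$ generated by the stabilizers of points of $C_1$. By the Chevalley--Weil formula, every irreducible representation of $H$ that is nontrivial on $N$ occurs in $H^1(C_1,\CC)$. Since $G$ acts trivially on $(H^1(C_1)\otimes H^1(C_2))^H$, we obtain
\begin{equation}\label{prod}
(c-1)(g-1)=0\ \text{ on } H^1(C_2,\CC)\qquad(c\in N,\ g\in G).
\end{equation}
In particular $N\cap G=1$. Write $\fix$ for the number of fixed points on $C_2$. Taking traces gives, for $c,g\ne1$,
\begin{equation}\label{fix}
\fix(cg)=2g_2-2+\fix(c)+\fix(g).
\end{equation}

Let $c$ generate a nontrivial stabilizer on $C_1$, so that $\langle c\rangle$ acts freely on $C_2$. Let $\s\in G$ be an involution. By \eqref{fix}, $c^2=(c\s)^2$ has a fixed point on $C_2$, hence $c^2=1$. So all singular fibres of $S\to E$ are smooth curves of multiplicity two.

\smallskip
\textbf{The case $G=\langle g\rangle\cong\ZZ/4$.} Let $P$ be an isolated fixed point of $g^2$. By Lemma \ref{key}(a), $g$ fixes $P$. A local parameter of $E$ pulls back to an invariant function $v$ or $v^2$, where $v$ is a local coordinate at $P$. So $g$ has an eigenvalue $\pm1$ at $P$, and $P$ is not isolated for $g^2$. This is a contradiction.

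\smallskip
\textbf{The case $G=\{1,\s_1,\s_2,\s_3\}\cong(\ZZ/2)^2$.} By Proposition \ref{rank2}, $G$ has no fixed point and $e=4$. By Lemma \ref{key}(b), no $\s_j$ fixes a curve of $S$, so $G$ acts freely on $C_2$.

Apply the Hurwitz formula to $Q=\langle c\rangle\times G$, using \eqref{fix}. It gives $g_2=5$ and $C_2/Q=\PP^1$, with one pair of branch points for each of the three involutions $c\s_j$.

Each double fibre contributes $g_2-1=4$ to $e$, so there is only one. Thus $T_1=\langle a,b\mid[a,b]^2=1\rangle$, and $H$ is not abelian. The curve $C_2/G$ has genus $2$, so by \eqref{prod} the genus of $C_2/N$ is at least $3$. Hence $N=\langle c\rangle$, and $Q$ is central in $HG$.

The group $HG/Q$ is abelian, since $H/N$ is. It is not cyclic, since $H$ is not abelian. It acts faithfully on $\PP^1$ and preserves each of the three pairs. So it is a four-group, and these pairs are its short orbits.

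Thus $HG$ has order $32$ and acts on $C_2$ with signature $(0;4,4,4)$. We may number the $\s_j$ so that the local monodromies $x,y,(xy)^{-1}$ have squares $c\s_1,c\s_2,c\s_3$. These squares generate $Q$. So $G$ lies in the Frattini subgroup of $HG$, and $H=HG$. Comparing orders, we find
\[H=\langle x,y\mid x^4=y^4=[x,y]^2=1,\ [x,y]\text{ central}\rangle,\qquad c=[x,y],\qquad\s_1=x^2[x,y].\]

Let $\mathcal U$ be the group of upper unitriangular $4\times4$ matrices over $\FF_2$. It has class $3$ and exponent $4$, and its commutator subgroup has exponent $2$. So the matrices $X=1+e_{12}+e_{23}$ and $Y=1+e_{34}$ define a homomorphism $H\to\mathcal U/Z(\mathcal U)$.

Let $\tilde H$ be the pullback of $\mathcal U$. By the two statements on exponents, $\mu_1$ and $\mu_2$ lift to $\tilde H$. But $[X,Y]=1+e_{24}$ does not commute with $X$, so the lifts of $\s_1$ are not central. This contradicts Lemma \ref{ext}.
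\end{proof}

\end{document}
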